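\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}(2,\mathbb R)}
\newcommand{\SU}{\mathrm{SU}(2)}

\begin{document}

\title[Cross Curvature Flow: a Short Proof]{Cross Curvature Flow on Locally
Homogeneous Three-manifolds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao, Ni and Saloff-Coste determined the asymptotic behavior of the negative
cross curvature flow on locally homogeneous $3$-manifolds, one geometry at a
time. We give a short proof of their classification, with all rates and
constants. One differential inequality covers every solution that becomes
singular in finite time, and the other solutions are found by quadrature.
\end{abstract}

\maketitle

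\section{Introduction}

\subsection{Flows of homogeneous metrics}

On a homogeneous space, a curvature flow is a system of ODEs, and one can hope
to describe all of its solutions. For the Ricci flow in dimension $3$, this was
done by Isenberg and Jackson \cite{IJ}. The cross curvature flow is due to Chow
and Hamilton \cite{CH}. Its forward behavior on locally homogeneous
$3$-manifolds was found by Cao, Ni and Saloff-Coste \cite{CNS}, and Glickenstein
\cite{G} used their result to study collapse and soliton limits. The backward
behavior is the subject of \cite{CS,CGS}.

The classification in \cite{CNS} has the following shape. On $\SU$, the metric
shrinks to a point in finite time and becomes round. On Sol, and for generic
metrics on $\SL$, one direction collapses in finite time while the other two
blow up. In the remaining unimodular cases, the solution is immortal and its
curvature tends to zero. Each geometry receives its own argument there. The
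longest is for $\SL$, where four lemmas and a final case follow the solution
through several regions, mostly by contradiction.

This paper proves the whole classification, that is, Theorems 1--5 of
\cite{CNS}, using only Milnor's description of left-invariant metrics and their
curvature. The main point is that, in all cases with a finite time singularity,
an explicit scale invariant quantity $m\in(0,1]$ satisfies
\[
m'\ge 4m^4(1-m)
\]
in a suitable time variable. This inequality is global and quantitative. There
is thus no need to follow the solution from region to region, to exclude other
limits, or to make a local analysis at the limit. It also gives exponential
convergence, from which the power laws follow by integration. As a by-product,
we find the rate at which the two large coefficients approach each other on
$\SL$, which is not in \cite{CNS}.

Several ingredients come from earlier work. The coordinates $(b,c)$ below, and
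the region in which they vary, are those with which Glickenstein and Payne
\cite{GP} unified the homogeneous Ricci flows. On $\SL$, the planar system
\eqref{planar} appears, up to notation and time reversal, in Cao, Guckenheimer
and Saloff-Coste \cite{CGS}; that paper uses it for the backward flow and quotes
the forward behavior from \cite{CNS}. The inequality \eqref{phi2}, and the
monotonicity of $m$ on $\SU$, are in \cite{CNS}; we reprove them. Taking a
minimum of several functions as a Lyapunov function is a standard device. What
we believe to be new is the particular minimum in Lemma~\ref{key} and its
differential inequality.

The rest of the introduction sets up the equations. Section 2 treats the
Heisenberg group, Section 3 all the singular solutions, Section 4 the symmetric
metrics on $\SL$, and Section 5 the group $E(2)$.

\subsection{The cross curvature tensor and its flow}

Let $(e_1,e_2,e_3)$ be an orthonormal frame diagonalizing the Ricci tensor of a
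$3$-manifold, and let $k_1=K(e_2\wedge e_3)$, $k_2=K(e_3\wedge e_1)$,
$k_3=K(e_1\wedge e_2)$. In this frame the cross curvature tensor is
$h=\operatorname{diag}(k_2k_3,\,k_3k_1,\,k_1k_2)$. The negative cross curvature
flow is
\begin{equation}\tag{$-$XCF}
\frac{\partial g}{\partial t}=-2h,\qquad g(0)=g_0 .
\end{equation}
We write $[0,T)$ for the maximal interval of existence of the homogeneous
solution. The notation $u\sim v$ means that $u/v\to1$, and $u\asymp v$ means
that $u/v$ has a finite positive limit.

\subsection{The trivial cases}

The universal cover of a closed locally homogeneous $3$-manifold is
$\mathbb R^3$, $\mathbb S^2\times\mathbb R$, $\mathbb H^2\times\mathbb R$,
$\mathbb H^3$, or a nonabelian unimodular Lie group with a left-invariant
metric; see \cite{IJ}. In the first three cases at least two $k_i$ are zero, so
the metric does not move. On $\mathbb H^3$ it only changes by scaling. It
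remains to consider the groups.

\subsection{Milnor frames}

We use the following facts from \cite[Section 4]{M}. A left-invariant metric
$g_0$ on a unimodular $3$-dimensional Lie group has an orthogonal left-invariant
frame with
\[
[f_2,f_3]=2\epsilon_1f_1,\quad [f_3,f_1]=2\epsilon_2f_2,\quad
[f_1,f_2]=2\epsilon_3f_3,\qquad \epsilon_i\in\{-1,0,1\}.
\]
Moreover, if an orthonormal frame satisfies $[e_i,e_j]=\lambda_le_l$ for cyclic
$(i,j,l)$, then it diagonalizes the Ricci tensor, with eigenvalues
$2\mu_j\mu_l$, where $\mu_i=\frac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_i$.
Equivalently,
\begin{equation}\label{milnor}
k_i=\mu_i\mu_j+\mu_i\mu_l-\mu_j\mu_l .
\end{equation}
In particular $h$ is diagonal whenever $g$ is, so the solution has the form
\[
g=A\,f^1\otimes f^1+B\,f^2\otimes f^2+C\,f^3\otimes f^3 .
\]

Permuting the frame and replacing it by its negative if necessary, we arrange
that $\epsilon_1=1$, $\epsilon_2\ge0$ and
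$A_0\ge\epsilon_2B_0\ge\epsilon_3C_0$. Put
\[
b=\epsilon_2\frac BA,\qquad c=\epsilon_3\frac CA,\qquad \kappa=\frac A{BC}.
\]
The five groups then correspond to the following initial data.
\[
\begin{array}{lll}
\text{Heisenberg} & \epsilon=(1,0,0) & b_0=c_0=0\\
\SU & \epsilon=(1,1,1) & 0<c_0\le b_0\le1\\
\text{Sol}=E(1,1)\quad & \epsilon=(1,0,-1)\quad & b_0=0,\ c_0<0\\
\SL & \epsilon=(1,1,-1) & 0<b_0\le1,\ c_0<0\\
E(2) & \epsilon=(1,1,0) & 0<b_0\le1,\ c_0=0
\end{array}
\]
This labelling agrees with \cite{CNS} except on $\SL$, where their $(A,B,C)$ is
our $(C,A,B)$.

\subsection{One system for all five groups}

Normalizing the $f_i$ to unit length gives
$(\lambda_1,\lambda_2,\lambda_3)=2\sqrt\kappa\,(1,b,c)$. By \eqref{milnor},
$k_i=\kappa\phi_i$, where
\begin{align*}
\phi_1&=(b-c)^2+2(b+c)-3,\\
\phi_2&=(1-c)^2+2b(1+c)-3b^2,\\
\phi_3&=(1-b)^2+2c(1+b)-3c^2 .
\end{align*}
Introduce a new time by $d\tau=2\kappa^2\,dt$, $\tau(0)=0$, and let a prime
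denote $d/d\tau$. The flow becomes
\begin{equation}\label{ABC}
(\ln A)'=-\phi_2\phi_3,\quad (\ln B)'=-\phi_3\phi_1,\quad
(\ln C)'=-\phi_1\phi_2,\quad t'=\frac1{2\kappa^2}.
\end{equation}
Since $\phi_2-\phi_1=4(1-b)(1+b-c)$ and $\phi_3-\phi_1=4(1-c)(1+c-b)$, we get
\begin{equation}\label{planar}
\left\{
\begin{aligned}
b'&=4b(1-b)(1+b-c)\,\phi_3,\\
c'&=4c(1-c)(1+c-b)\,\phi_2 .
\end{aligned}
\right.
\end{equation}

The lines $b=0$, $b=1$, $c=0$ and $b=c$ are invariant under \eqref{planar}. By
uniqueness, the signs of $b$, $1-b$, $c$ and $b-c$ never change. Thus
$0\le b\le1$ and $c\le b$, and therefore
\begin{equation}\label{phi2}
\phi_2=c^2+(1-b)(1+3b-2c)\ge c^2 .
\end{equation}
It follows that $c'\ge0$ whenever $c\le-1$. So $(b,c)$ is bounded and exists for
all $\tau\ge0$, and integrating \eqref{ABC} gives the solution of ($-$XCF) for
$0\le t<t(\infty)$. In each case below, either $t(\infty)=\infty$ or $B\to0$ as
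$\tau\to\infty$. Hence $T=t(\infty)$, and $t\to T$ means $\tau\to\infty$.

\section{The negative XCF on the Heisenberg group}

Here $b=c=0$ and $(\phi_1,\phi_2,\phi_3)=(-3,1,1)$. By \eqref{ABC},
\[
A=A_0e^{-\tau},\qquad B=B_0e^{3\tau},\qquad C=C_0e^{3\tau},\qquad
\kappa=\kappa_0e^{-7\tau}.
\]
The equation for $t$ integrates to $e^{14\tau}=1+28\kappa_0^2t$. This proves the
following.

\begin{theorem}
On the Heisenberg group, $T=\infty$. If $R_0=-2A_0/(B_0C_0)$ denotes the initial
scalar curvature, then
\[
\frac A{A_0}=(1+7R_0^2t)^{-1/14},\qquad
\frac B{B_0}=\frac C{C_0}=(1+7R_0^2t)^{3/14},
\]
and $-\frac13k_1=k_2=k_3=-\frac12R_0(1+7R_0^2t)^{-1/2}$.
\end{theorem}

\section{The negative XCF on $\SU$, Sol and generic $\SL$}

In this section, either $c_0>0$, which is $\SU$, or $c_0<0$ and $b_0<1$, which
is Sol together with the metrics on $\SL$ that have $A_0>B_0$.

\begin{lemma}\label{key}
Let
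\[
m=\begin{cases}
c&\text{if }c_0>0,\\
\min\bigl\{|c|,\ |c|^{-1},\ (1-b)^2\bigr\}&\text{if }c_0<0\text{ and }b_0<1 .
\end{cases}
\]
Then $0<m\le1$, and $m'\ge4m^4(1-m)$ almost everywhere. Consequently $(b,c)$
converges exponentially fast in $\tau$, to $(1,1)$ in the first case and to
$(0,-1)$ in the second.
\end{lemma}

\begin{proof}
If $c_0>0$, the inequality follows from \eqref{planar}, \eqref{phi2} and
$1+c-b\ge c$.

In the second case, write $a=-c>0$ and $\delta=1-b\in(0,1]$, so that
$m=\min\{a,1/a,\delta^2\}$ and
\[
a'=4a(1+a)(\delta-a)\,\phi_2,\qquad
(\delta^2)'=8b\,\delta^2(1+b+a)(-\phi_3).
\]
We have $\phi_2\ge a^2$ and $-\phi_3=3a^2+2a(1+b)-\delta^2\ge2a-\delta^2$. The
function $m$ is locally Lipschitz, and wherever $m'$ exists it equals the
derivative of a term attaining the minimum.
\begin{itemize}
\item If $m=a$, then $\delta\ge\sqrt a\ge2a/(1+a)$. Hence
$(1+a)(\delta-a)\ge a(1-a)$ and $m'\ge4m^4(1-m)$.
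\item If $m=1/a$, then $a\ge1\ge\delta$. Hence
$m'=4(1+1/a)(a-\delta)\phi_2\ge4(a-1)\ge4(1-m)$.
\item If $m=\delta^2$, then $-\phi_3\ge m$ and $2b\ge1-m$. Hence
$m'\ge4m^2(1-m)$.
\end{itemize}
This proves the inequality. It shows that $m\ge m_0$, and then that
$1-m\le e^{-4m_0^4\tau}$. To conclude, note that $m=c\le b\le1$ in the first
case, while $m\le a\le1/m$ and $0\le b\le1-m$ in the second.
\end{proof}

We now read off the asymptotics. By the lemma, every polynomial in $b,c$
converges exponentially, so its difference from its limit is integrable in
$\tau$. The limit of $(\phi_1,\phi_2,\phi_3)$ is $(1,1,1)$ in the first case and
$(-4,4,-4)$ in the second. Put $\omega=1$ and $\omega=4$, respectively. Then
\eqref{ABC} gives $B\asymp e^{-\omega^2\tau}$. Since
$\kappa=1/(|c|B)\sim1/B$, the time $T$ is finite and
\[
T-t=\int_\tau^\infty\frac{d\sigma}{2\kappa(\sigma)^2}\sim\frac{B^2}{4\omega^2}.
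\]
Thus
\[
B\sim2\omega\sqrt{T-t},\qquad
|k_i|\sim\frac\omega B\sim\frac1{2\sqrt{T-t}} .
\]
In the first case, $A\sim B\sim C$. In the second, $C\sim A$, and \eqref{ABC}
gives $A\asymp e^{16\tau}\asymp1/B$.

It remains to estimate $A-C$ in the second case. The polynomials
\[
P=-4c(1-c)\phi_2,\qquad Q=-4(1-b)(1+b-c)\phi_3
\]
both tend to $32$, and $c'=-P(1+c-b)$, $(\ln(A/B))'=Q$. Therefore
$r=(A-C)/B=(1+c)A/B$ satisfies $r'=\epsilon_2P+(Q-P)r$, that is,
\[
(Ir)'=\epsilon_2IP,\qquad I(\tau)=\exp\int_0^\tau(P-Q)\,d\sigma .
\]
The factor $I$ has a finite positive limit $I_\infty$. On Sol, $\epsilon_2=0$
and $r\to r_0/I_\infty$. On $\SL$, $\epsilon_2=1$ and
$r\sim32\tau\sim|\ln(T-t)|$. We have proved the next two theorems.

\begin{theorem}
On $\SU$, $T<\infty$. As $t\to T$, each of $A,B,C$ is asymptotic to
$2\sqrt{T-t}$, and each $k_i$ is asymptotic to $1/(2\sqrt{T-t})$.
\end{theorem}

\begin{theorem}
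Let $g_0$ be any left-invariant metric on Sol, or one on $\SL$ with $A_0>B_0$.
Then $T<\infty$, and there is $E>0$ such that, as $t\to T$,
\[
A\sim C\sim\frac E{\sqrt{T-t}},\qquad B\sim8\sqrt{T-t},\qquad
-k_1\sim k_2\sim-k_3\sim\frac1{2\sqrt{T-t}} .
\]
On Sol, $A\equiv C$ if $A_0=C_0$; otherwise $A-C\sim E'\sqrt{T-t}$ for a nonzero
constant $E'$ with the sign of $A_0-C_0$. On $\SL$,
\[
A-C\sim8\sqrt{T-t}\;|\ln(T-t)| .
\]
\end{theorem}

\begin{remark}
The logarithm reflects the Jordan block in the linearization of \eqref{planar}
at $(0,-1)$, which was computed in \cite{CGS}.

The volume normalized flow is $\tilde g=\psi g$, $\tilde t=\int\psi^2\,dt$, with
$\psi$ a constant multiple of $(ABC)^{-1/3}$. On $\SU$ it is immortal and
converges to a round metric. In the setting of Theorem 3 it stops at a finite
time $\tilde T$, where $\tilde T-\tilde t\asymp(T-t)^{4/3}$. Hence
$\tilde A,\tilde C\asymp(\tilde T-\tilde t)^{-1/4}$ and
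$\tilde B\asymp(\tilde T-\tilde t)^{1/2}$. These are the exponents given in
\cite{CNS} for $\SL$. The remark on Sol in the arXiv version of that paper lists
exponents twice as large, which appears to be a slip.
\end{remark}

\section{The negative XCF on $\SL$: the symmetric case}

Suppose that $A_0=B_0$, so that $b\equiv1$. With $a=-c=C/A$, we have
\[
\phi_1=\phi_2=a^2,\qquad \phi_3=-a(4+3a),\qquad a'=-4a^4(1+a).
\]
Thus $a$ decreases to $0$, and $A$ increases by \eqref{ABC}. Also
$(\ln C)'=-a^4=\frac14(\ln(1+a))'$, so
\[
C=C_\infty(1+a)^{1/4},\qquad C_\infty=C_0(1+C_0/A_0)^{-1/4}.
\]
Since $\kappa=1/C$ is bounded, $T=\infty$. Finally,
\[
\frac{d}{dt}\,a^{-3}=\frac{24(1+a)}{C^2}\longrightarrow\frac{24}{C_\infty^2},
\qquad\text{so}\qquad a\sim\Bigl(\frac{C_\infty^2}{24t}\Bigr)^{1/3}.
\]
Substituting in $A=C/a$, $C-C_\infty\sim C_\infty a/4$ and $k_i=\phi_i/C$ gives
the result.

\begin{theorem}
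On $\SL$ with $A_0=B_0$, we have $T=\infty$ and $A\equiv B$. The coefficient $A$
increases and $C$ decreases to $C_\infty>0$. As $t\to\infty$,
\[
A\sim(24C_\infty t)^{1/3},\qquad
C-C_\infty\sim\frac{C_\infty^{5/3}}{8\sqrt[3]3}\,t^{-1/3},
\]
while $k_1=k_2=C/A^2\asymp t^{-2/3}$ and $-k_3\sim4/A\asymp t^{-1/3}$.
\end{theorem}

\begin{remark}
For the normalized flow, $\tilde t\asymp t^{5/9}$. This gives
$\tilde A=\tilde B\asymp\tilde t^{1/5}$ and $\tilde C\asymp\tilde t^{-2/5}$, the
pancake degeneracy of \cite{CNS}.
\end{remark}

\section{The negative XCF on $E(2)$}

Here $c\equiv0$. With $\delta=1-b$, we have
\[
\phi_1=-\delta(3+b),\quad \phi_2=\delta(1+3b),\quad \phi_3=\delta^2,\quad
b'=4b(1+b)\delta^3 .
\]
If $b_0=1$, the metric is flat and does not move. Otherwise $b$ increases to
$1$, and we take it as the independent variable in \eqref{ABC}:
\[
\frac{d\ln A}{db}=-\frac{1+3b}{4b(1+b)},\qquad
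\frac{d\ln C}{db}=\frac{(3+b)(1+3b)}{4b(1+b)(1-b)}=\frac2{1-b}+O(1).
\]
The first expression is smooth at $b=1$, with value $-\frac12$. Since $B=bA$,
there are constants $E_1,L>0$ such that
\[
A-E_1\sim E_1-B\sim\tfrac12E_1\delta,\qquad C\sim L\delta^{-2}.
\]
Now $\kappa=1/(bC)\sim\delta^2/L$ is bounded, so $T=\infty$, and
\[
\frac d{dt}\,\delta^{-6}=48\,b(1+b)\,\kappa^2\delta^{-4}\longrightarrow
\frac{96}{L^2}.
\]
Hence $L\delta^{-3}\sim\sqrt{96t}$. Define $E_2>0$ by
$\delta\sim(2E_2/E_1)\,t^{-1/6}$. Then $C\sim\delta\sqrt{96t}$ and
$k_i\sim\phi_i/C$, which yields the last case of the classification.

\begin{theorem}
On $E(2)$, $T=\infty$. If $A_0=B_0$, the solution is flat and constant. If
$A_0>B_0$, there are $E_1,E_2>0$ such that, as $t\to\infty$,
\[
A-E_1\sim E_1-B\sim E_2\,t^{-1/6},\qquad
C\sim8\sqrt6\,\frac{E_2}{E_1}\,t^{1/3},
\]
while $-k_1\sim k_2\sim(6t)^{-1/2}$ and $k_3\asymp t^{-2/3}$.
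\end{theorem}

\begin{remark}
When $A_0>B_0$, the normalized time is $\tilde t\asymp t^{7/9}$. This gives
$\tilde A\sim\tilde B\asymp\tilde t^{-1/7}$ and $\tilde C\asymp\tilde t^{2/7}$,
the cigar degeneracy of \cite{CNS}.
\end{remark}

\end{document}
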